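\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in, centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\vp}{\varphi}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[Polynomial Roth type theorems via curves]{Polynomial Roth type theorems in finite fields via sums along curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\vp_1,\vp_2\in\Fp[X]$ be linearly independent and vanish at $0$. Dong, Li and Sawin proved an $L^2$ decay estimate with rate $p^{-1/8}$ for the bilinear average $p^{-1}\sum_y f_1(x+\vp_1(y))f_2(x+\vp_2(y))$. It follows that sets of density at least $cp^{-1/12}$ contain many triples $x,x+\vp_1(y),x+\vp_2(y)$. We give a short proof with the same exponent and the same uniformity in the coefficients. In place of the theorems of Deligne and Katz on sums in higher dimension, it uses the classical Bombieri--Weil bound for curves and B\'ezout's theorem, and it treats all pairs of degrees at once.
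\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and write $e_p(x)=e^{2\pi i x/p}$. A pair $\Gamma=(\vp_1,\vp_2)$ of functions $\Fp\to\Fp$ determines a bilinear average and its Fourier multiplier,
\[
\cA_\Gamma(f_1,f_2)(x)=\frac1p\sum_{y}f_1(x+\vp_1(y))f_2(x+\vp_2(y)),\qquad
K(u,v)=\frac1p\sum_y e_p(u\vp_1(y)+v\vp_2(y)).
\]
The problem is to show that $\cA_\Gamma(f_1,f_2)$ is close to a constant.

Our notation is as follows. Sums run over $\Fp$ unless another range is shown. For $f:\Fp\to\mathbb C$, put
\[
\E[f]=\frac1p\sum_x f(x),\quad \|f\|_2^2=\E[|f|^2],\quad \|f\|_{l^2}^2=\sum_x|f(x)|^2,\quad \hat f(u)=\frac1p\sum_x f(x)e_p(-ux),
\]
so that $\|f\|_2=\|\hat f\|_{l^2}$. The $l^2$ operator norm of a matrix $N$ is written $\|N\|$. We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$ with $C$ independent of $p$. For $h\in\Fp$, define a $p\times p$ matrix $T_h$ and the inner products of its columns by
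\[
T_h(u,v)=K(u,v)\overline{K(u-h,v+h)}\,\mathbf 1_{v\notin\{0,-h\}},\qquad
I_h(v,v')=\sum_u T_h(u,v)\overline{T_h(u,v')}.
\]

\begin{definition}
A subset of $\Fp\times\Fp$ is a \textbf{generalized diagonal} if it has $O(1)$ points in each row and in each column.
\end{definition}

Dong, Li and Sawin \cite{DLS} proved two theorems, a criterion for general $\Gamma$ and an unconditional estimate for polynomials. We prove both. Here is the criterion.

\begin{theorem}[Dong--Li--Sawin]\label{general}
Let $0<\theta\le1$, $\frac14<\alpha<1$ and $\beta>1$. Assume that, with uniform implied constants,
\begin{enumerate}
\item $K(u,0)\lesssim p^{-\theta}$ whenever $u\neq0$;
\item $K(u,v)\lesssim p^{-\alpha}$ whenever $v\ne0$;
\item for each $h\ne0$, the bound $I_h(v,v')\lesssim p^{-\beta}$ holds outside a generalized diagonal.
\end{enumerate}
Put $\gamma=\min\{\theta,\alpha-\frac14,\frac{\beta-1}4\}$. Then for all $f_1,f_2:\Fp\to\mathbb C$,
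\begin{equation}\label{decay}
\|\cA_\Gamma(f_1,f_2)-\E[f_1]\E[f_2]\|_2\lesssim p^{-\gamma}\|f_1\|_2\|f_2\|_2 .
\end{equation}
\end{theorem}

The study of \eqref{decay} began with Bourgain and Chang \cite{BC}, who obtained $\gamma=\frac1{10}$ for $\Gamma=(y,y^2)$ from Gauss sums and Bombieri's bound \cite{Bom}. For general linearly independent polynomials, Peluse \cite{P1} obtained $\gamma=\frac1{16}$, and Dong, Li and Sawin obtained $\gamma=\frac18$. The main difficulty in \cite{DLS} is condition (3). There $I_h(v,v')$ is an exponential sum over a threefold, and it is estimated by Katz's extension \cite{Katz} of Deligne's theorem \cite{De}.

Later arguments with lighter tools lose either exponent or generality. Peluse's degree lowering method \cite{P2} needs only Weil's bound, but gives a power saving that depends on the polynomials. Hong and Lim \cite{HL} use dimension estimates to reach $\gamma=\frac1{10}$, even for rational functions. For the single curve $(y,y^2)$, where $K$ is explicit, Kavrut and Wu \cite{KW} proved $\gamma=\frac3{16}$, and Lewko \cite{Lew} proved $\gamma=\frac14$ using only sums in one variable.

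As observed in \cite{BC}, the estimate \eqref{decay} yields a Roth type theorem.

\begin{corollary}\label{roth}
Suppose that \eqref{decay} holds. If $A\subset\Fp$ has $|A|=\delta p$ with $\delta>cp^{-2\gamma/3}$, for a large enough constant $c$, then $x,x+\vp_1(y),x+\vp_2(y)\in A$ for at least $\frac12\delta^3p^2$ pairs $(x,y)$.
\end{corollary}

To see this, let $C$ be the constant in \eqref{decay}. By Cauchy--Schwarz, the number of pairs is
\[
p^2\,\E[\mathbf 1_A\,\cA_\Gamma(\mathbf 1_A,\mathbf 1_A)]\ge p^2\big(\delta^3-Cp^{-\gamma}\delta^{3/2}\big),
\]
so $c=(2C)^{2/3}$ suffices.

The purpose of this paper is a simpler proof of the unconditional estimate.

\begin{theorem}[Dong--Li--Sawin]\label{poly}
If $\vp_1,\vp_2\in\Fp[X]$ are linearly independent and $\vp_1(0)=\vp_2(0)=0$, then for all $f_1,f_2:\Fp\to\mathbb C$,
\[
\|\cA_\Gamma(f_1,f_2)-\E[f_1]\E[f_2]\|_2\lesssim p^{-1/8}\|f_1\|_2\|f_2\|_2 .
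\]
The implied constant depends only on $d=\max\{\deg\vp_1,\deg\vp_2\}$.
\end{theorem}

\begin{corollary}
For such polynomials, the conclusion of Corollary \ref{roth} holds whenever $\delta>cp^{-1/12}$, where $c$ depends only on $d$.
\end{corollary}

The idea is to bypass condition (3). Only the norm of $T_h$ matters, and the norm can be computed in any orthonormal basis. We therefore take the Fourier transform of $T_h$ in both indices before forming inner products. The inner products then become sums along \emph{curves}. One Jacobian determinant detects where the phase could be constant along these curves, and B\'ezout's theorem in the plane shows that it rarely vanishes. There is no need to arrange distinct leading terms, to separate equal from unequal degrees, or to determine the exceptional pairs $(v,v')$.

Several ingredients come from earlier work. The reduction to $\|T_h\|$ and the proof of Theorem \ref{general} are those of \cite{DLS} in condensed form. Grouping pairs $(y,z)$ by the differences $\vp_i(y)-\vp_i(z)$ is the basis of Peluse's argument in \cite{P1}. Hong and Lim \cite{HL} split a variety according to the vanishing of essentially the same Jacobian, in order to count its points. Li, Shen, Truong and Wu \cite{LSTW} combine Bombieri's bound with the irreducibility of the curves $\vp_1(y)-\vp_1(z)=b$ to bound the analogue of $I_h$ on an exceptional set, and use Katz--Laumon theory off that set. What is new here is that, after the change of basis, curves alone give the full exponent $\frac18$.

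\begin{remark}
Bombieri's bound holds over every finite field. So the proof also gives Theorem \ref{poly} over $\mathbb F_q$, with $q^{-1/8}$, when the characteristic is large in terms of $d$.
\end{remark}

\begin{remark}
Proposition \ref{key} below, applied with $R=h_1\vp_1-h_2\vp_2$, shows that the matrix $K(u,v)\overline{K(u-h_1,v+h_2)}$ has norm $O(p^{-1/4})$ for all $(h_1,h_2)\neq(0,0)$. This is the kernel estimate behind the theorems on polynomial corners in \cite{HLY} and \cite{LSTW}.
\end{remark}

Section \ref{sec:general} contains the reduction to $\|T_h\|$ and the proof of Theorem \ref{general}. Section \ref{sec:poly} bounds $\|T_h\|$ for polynomials.

\section{Proof of Theorem \ref{general}}\label{sec:general}

Both theorems rest on the following inequality.

\begin{lemma}\label{reduction}
Let $\kappa=\max_{(u,v)\ne(0,0)}|K(u,v)|$ and $\tau=\max_{h\ne0}\|T_h\|$. Then
\[
\|\cA_\Gamma(f_1,f_2)-\E[f_1]\E[f_2]\|_2\le(2\kappa+\tau^{1/2})\|f_1\|_2\|f_2\|_2 .
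\]
\end{lemma}

\begin{proof}
Normalize so that $\|f_1\|_2=\|f_2\|_2=1$. By Fourier inversion,
\[
\cA_\Gamma(f_1,f_2)(x)=\sum_{u,v}\hat f_1(u)\hat f_2(v)K(u,v)e_p((u+v)x).
\]
The terms with $v=0$ sum to $\E[f_1]\E[f_2]$ plus a function of norm at most $\kappa$. Let $S$ be the sum of the other terms. Two terms have the same frequency exactly when their indices are $(u,v)$ and $(u-h,v+h)$ for some $h$. Hence
\[
\|S\|_2^2=\sum_h\sum_{u,v}F_h(u)T_h(u,v)G_h(v),
\]
where $F_h(u)=\hat f_1(u)\overline{\hat f_1(u-h)}$ and $G_h(v)=\hat f_2(v)\overline{\hat f_2(v+h)}$. The term $h=0$ is at most $\kappa^2$. Since $\sum_h\|F_h\|_{l^2}^2=\sum_h\|G_h\|_{l^2}^2=1$, the others contribute at most $\tau\sum_h\|F_h\|_{l^2}\|G_h\|_{l^2}\le\tau$. Thus $\|S\|_2\le\kappa+\tau^{1/2}$.
\end{proof}

For any matrix $N$, the number $\|N\|^2$ is an eigenvalue of $NN^*$. Looking at the largest coordinate of an eigenvector gives Schur's test,
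\begin{equation}\label{schur}
\|N\|^2\le\max_i\sum_j|(NN^*)(i,j)|.
\end{equation}

Now assume the hypotheses of Theorem \ref{general}. Conditions (1) and (2) give $\kappa\lesssim p^{-\theta}+p^{-\alpha}$, and (2) gives $I_h(v,v')\lesssim p^{1-4\alpha}$ for all $v,v'$. Apply \eqref{schur} to the transpose of $T_h$, using this bound on the generalized diagonal and (3) elsewhere. We get
\[
\tau^2\le\max_{h\ne0}\max_v\sum_{v'}|I_h(v,v')|\lesssim p^{1-4\alpha}+p^{1-\beta},
\]
and Lemma \ref{reduction} gives \eqref{decay}. \qed

\section{Proof of Theorem \ref{poly}}\label{sec:poly}

The only exponential sum estimate we use is the following consequence of Weil's Riemann hypothesis for curves. Irreducibility is always meant over $\Fb$.

\begin{thm}[Bombieri {\cite[Theorem 6]{Bom}}]
Let $C\subset\Fb^{\,n}$ be an affine curve of degree $d_1$ defined over $\Fp$, possibly singular or reducible. Let $\Phi\in\Fp[X_1,\dots,X_n]$ have degree $d_2$ and be nonconstant on each irreducible component of $C$. If $p>d_1d_2$, then
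\[
\Big|\sum_{x\in C\cap\Fp^n}e_p(\Phi(x))\Big|\le(d_1^2+2d_1d_2-3d_1)p^{1/2}+d_1^2 .
\]
\end{thm}

(Bombieri's general hypothesis is that $\Phi$ does not have the form $g^p-g$ on any component. This holds here: counted with multiplicity, a nonconstant $g^p-g$ has at least $p$ poles, while $\Phi$ has at most $d_1d_2$.) We use the theorem in the following form.

\begin{lemma}\label{curve}
Let $V\subset\Fb^{\,n}$ be the zero set of at most $n$ polynomials over $\Fp$, and let $\Phi$ be another polynomial over $\Fp$, all of degree at most $D$. If $\Phi$ takes each value only finitely often on $V$, then
\[
\sum_{x\in V\cap\Fp^n}e_p(\Phi(x))\lesssim p^{1/2},
\]
with a constant depending only on $n$ and $D$.
\end{lemma}

\begin{proof}
Since $\Phi$ has finite fibers, $V$ consists of isolated points and a possibly empty curve $C$, and $\Phi$ is nonconstant on each component of $C$. The curve $C$ is stable under Frobenius, so it is defined over $\Fp$. By B\'ezout's inequality \cite[Example 12.3.1]{Ful}, the number of isolated points and the degree of $C$ are at most $D^n$. Use Bombieri's theorem if $p>D^{n+1}$, and the trivial bound otherwise.
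\end{proof}

From now on $P=\vp_1$ and $Q=\vp_2$ are as in Theorem \ref{poly}, and implied constants depend only on $d$.

\begin{proposition}\label{key}
Let $R\in\Fp[X]$ be nonconstant of degree at most $d$. Then the matrix
\[
M(a,b)=\sum_{\substack{y,z\in\Fp\\ P(y)-P(z)=a\\ Q(y)-Q(z)=b}}e_p(R(z))\qquad(a,b\in\Fp)
\]
satisfies $\|M\|\lesssim p^{3/4}$.
\end{proposition}

We first deduce Theorem \ref{poly}. Every nontrivial linear combination of $P$ and $Q$ is nonconstant, so Lemma \ref{curve} on the affine line gives Weil's bound $\kappa\lesssim p^{-1/2}$. For $h\ne0$, take $R=h(P-Q)$. The definition of $K$ gives
\[
K(u,v)\overline{K(u-h,v+h)}=\frac1{p^2}\sum_{a,b}e_p(ua)\,M(a,b)\,e_p(bv).
\]
Thus $T_h$ is $p^{-1}UMU$ with two columns replaced by zero, where $U(u,a)=p^{-1/2}e_p(ua)$ is unitary. Hence $\tau\lesssim p^{-1/4}$, and Lemma \ref{reduction} gives the theorem.

\begin{proof}[Proof of Proposition \ref{key}]
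The claim is trivial for $p\le d$, so let $p>d$. Then the derivatives $P',Q'$ are linearly independent and $R'\ne0$. Exchanging $P$ and $Q$ transposes $M$, so we may assume $\deg Q=d$.

\medskip
\noindent\emph{Step 1: removing $O(1)$ columns.}
Let $B$ be the set of $b\in\Fp$ of the form $Q(y)-Q(z)$, where $y,z\in\Fb$ are roots of $Q'$. Then $|B|\le d^2$, and
\begin{equation}\label{irred}
Q(y)-Q(z)-b\ \text{ is irreducible for every } b\in\Fp\setminus B.
\end{equation}
Indeed, in a nontrivial factorization the two factors would have a common zero in the projective plane. It cannot be at infinity, because $y^d-z^d$ has no repeated factor. At an affine common zero both partial derivatives of the product vanish, which forces $b\in B$.

Every entry of $M$ is $O(p^{1/2})$ by Lemma \ref{curve}, since a value of $R(z)$ allows finitely many $z$, and each $z$ allows finitely many $y$. Also $\sum_a|M(a,b)|\le dp$, since $Q(y)-Q(z)=b$ has at most $dp$ solutions in $\Fp^2$. So every column satisfies $\sum_a|M(a,b)|^2\lesssim p^{3/2}$. Let $N$ be $M$ with the columns $b\in B$ replaced by zero. Then $\|M-N\|\lesssim p^{3/4}$, and by \eqref{schur} it remains to prove that
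\begin{equation}\label{goal}
\sum_{a_2}|(NN^*)(a_1,a_2)|\lesssim p^{3/2}\qquad\text{for every }a_1\in\Fp.
\end{equation}

\medskip
\noindent\emph{Step 2: cancellation where the Jacobian is nonzero.}
The entry $(NN^*)(a_1,a_2)$ is the sum of $e_p(\Phi)$, where $\Phi=R(z_1)-R(z_2)$, over the solutions $(y_1,z_1,y_2,z_2)\in\Fp^4$ of
\begin{equation}\label{system}
\begin{gathered}
P(y_1)-P(z_1)=a_1,\qquad P(y_2)-P(z_2)=a_2,\\
Q(y_1)-Q(z_1)-Q(y_2)+Q(z_2)=0
\end{gathered}
\end{equation}
with $Q(y_1)-Q(z_1)\notin B$. Put $W(y,z)=P'(y)Q'(z)-Q'(y)P'(z)$. Expanding along the last row, we find that the Jacobian determinant of the three left sides and $\Phi$ is
\begin{align*}
J&=\det\begin{pmatrix}
P'(y_1)&-P'(z_1)&0&0\\
0&0&P'(y_2)&-P'(z_2)\\
Q'(y_1)&-Q'(z_1)&-Q'(y_2)&Q'(z_2)\\
0&R'(z_1)&0&-R'(z_2)
\end{pmatrix}\\
&=P'(y_1)R'(z_1)W(y_2,z_2)-P'(y_2)R'(z_2)W(y_1,z_1).
\end{align*}
Introduce a fifth variable $w$, and let $V\subset\Fb^{\,5}$ be defined by \eqref{system} together with
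\[
wJ\prod_{b\in B}\big(Q(y_1)-Q(z_1)-b\big)=1 .
\]
The terms of our sum with $J\ne0$ correspond bijectively to the points of $V\cap\Fp^5$. Adding an equation $\Phi=t$, with $t\in\Fb$, to \eqref{system} gives four equations in four unknowns. Their solutions with nonzero Jacobian are isolated, hence finite in number. So Lemma \ref{curve} applies to $V$, and the terms with $J\ne0$ sum to $O(p^{1/2})$. Over all $a_2$, they contribute $O(p^{3/2})$ to \eqref{goal}.

\medskip
\noindent\emph{Step 3: the Jacobian rarely vanishes.}
Fix $a_1$. We count the terms with $J=0$, for all $a_2$ together. There are at most $dp$ pairs $(y_1,z_1)$ with $P(y_1)-P(z_1)=a_1$ and $b:=Q(y_1)-Q(z_1)\notin B$. For each of them we must count the pairs $(y_2,z_2)$ with
\begin{equation}\label{bad}
Q(y_2)-Q(z_2)-b=0,\qquad J=0 .
\end{equation}
In terms of the constants $\lambda=P'(y_1)R'(z_1)$ and $\mu=W(y_1,z_1)$, we have
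\[
J=\big(\lambda Q'(z_2)-\mu R'(z_2)\big)\,P'(y_2)-\lambda P'(z_2)\,Q'(y_2).
\]

If $\lambda\ne0$, this is a nonzero polynomial in $(y_2,z_2)$, because $P'$ and $Q'$ are linearly independent. Its degree in $y_2$ is less than $d$, so it is not a multiple of $Q(y_2)-Q(z_2)-b$. By \eqref{irred} the two polynomials are coprime, and by B\'ezout's theorem \eqref{bad} has at most $2d^2$ solutions.

If $\lambda=0$, then $y_1$ is a root of $P'$ or $z_1$ is a root of $R'$. Each of $y_1,z_1$ determines the other up to $d$ choices, so this happens for at most $2d^2$ pairs $(y_1,z_1)$. For each of these, the first equation in \eqref{bad} has at most $dp$ solutions.

In all, there are at most $4d^3p$ terms with $J=0$, each of modulus one. Together with Step 2, this proves \eqref{goal}.
\end{proof}

\end{document}
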